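\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\isin}{lsin}
\DeclareMathOperator{\is}{lS}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\title[Lattice sines and log del Pezzo surfaces]{Lattice Sines and Sharp Bounds for Log del Pezzo Surfaces of Given Index.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact form of Nikulin's boundedness theorem for log del Pezzo
surfaces. If the index of such a surface is $\ell\ge 2$, then the Picard
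number of its minimal resolution is at most $4\ell+2$; Nikulin's estimate
has order $\ell^{7/2}$. Further we prove that the orders of its
non-Gorenstein cyclic quotient singularities add up to at most
$2\ell(\ell+1)^2$. If the surface is toric, then its polygon has lattice
area at most $2(\ell+1)^2$ and at most $4\ell+4$ boundary lattice points.
All four bounds are attained for every $\ell\ge 2$. We end with the extremal
examples and several open questions.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction.}

\subsection{Aims of the paper and earlier results.}
A normal complex projective surface $X$ is called a {\it log del Pezzo
surface} if it has only quotient singularities and $-K_X$ is ample. Its
{\it index} is the least positive integer $\ell$ such that $\ell K_X$ is a
Cartier divisor. Denote by $Y$ the minimal resolution of $X$, and by $\rho$
the Picard number.

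How complicated can a log del Pezzo surface of a given index be?
V.~V.~Nikulin~\cite{Nik} proved that $\rho(Y)<C\ell^{7/2}$ for an absolute
constant $C$. The surfaces of index two were classified by V.~Alexeev and
V.~V.~Nikulin~\cite{AN} and by N.~Nakayama~\cite{Nak}, and those of index
three by K.~Fujita and K.~Yasutake~\cite{FY}. The sharp upper bound for
$K_X^2$ is known (see the works of C.~Jiang~\cite{Jia} and
K.~Fujita~\cite{Fuj}). For estimates in terms of log discrepancies we refer
to V.~Alexeev and S.~Mori~\cite{AM} and to the recent preprints of
P.~Bie~\cite{Bie1,Bie2}.

Toric log del Pezzo surfaces correspond to certain convex lattice polygons,
called LDP-polygons. In the toric case D.~I.~Dais and B.~Nill~\cite{DN}
bounded $\rho(Y)$ by a quadratic polynomial in $\ell$. A.~M.~Kasprzyk,
M.~Kreuzer, and B.~Nill~\cite{KKN} showed that an LDP-polygon has area
$O(\ell^3)$ and $O(\ell^2)$ boundary lattice points. Sharp volume bounds for
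simplices are due to A.~B\"auerle~\cite{Bau}. To our knowledge, the true
orders of growth of $\rho(Y)$, of the area, and of the number of boundary
points have remained open.

We determine these three maxima exactly. For $\ell\ge2$ the largest value of
$\rho(Y)$, over all log del Pezzo surfaces of index $\ell$, is $4\ell+2$
(Theorem~\ref{main}a). The largest lattice area of an LDP-polygon is
$2(\ell+1)^2$, and the largest number of its boundary lattice points is
$4\ell+4$ (Theorem~\ref{ldp}). We also prove a sharp global inequality for
the singularities of an arbitrary log del Pezzo surface: the sum of the
orders of its non-Gorenstein cyclic quotient points is at most
$2\ell(\ell+1)^2$ (Theorem~\ref{main}b).

\vspace{2mm}

We use the language of the lattice trigonometry of O.~Karpenkov~\cite{Kar}.
There a toric singularity is treated as a lattice angle. The sails of several
angles are joined into one broken line at unit distance from a point, and a
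global relation between singularities says that this line makes a half-turn
or a full turn. We add integer weights to the broken line, so that the
positivity of $-K_X$ becomes convexity and a sum of lattice sines is bounded
by an area. Then we cut the full turn into two half-turns and estimate each of
them. On a surface such a cut is a ruling, and rulings can be used for
non-toric surfaces as well.

We also borrow three tools from the theory of surfaces. Following the pullback
of $-\ell K_X$ down to a Hirzebruch surface is the method
of~\cite{Nak,FY,Fuj}. Lemma~\ref{cycle} is an instance of V.~V.~Shokurov's
lifting of complements~\cite{Sho}. Lemma~\ref{model} is a version of the toric
models of M.~Gross, P.~Hacking, and S.~Keel~\cite{GHK} in which at most one
node is blown up.

\subsection{Comparison of the toric and the general cases.}
Toric surfaces are extremal for some of these questions and far from extremal
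for others.\\
{\bf 1.} The maximum $\rho(Y)=4\ell+2$ is attained by a toric surface.
(See Example~\ref{ex1}.)\\
{\bf 2.} For $\ell\ge3$ the maximum of $\rho(X)$ is $4\ell$, while a toric
surface has $\rho(X)\le 2\sqrt{8\ell+1}-2$. (See Example~\ref{ex2} and
Theorem~\ref{ldp}c.)\\
{\bf 3.} On a toric surface the orders of all singular points add up to at
most $2(\ell+1)^2$. On a non-toric surface the order of a single cyclic point
can be $\ell$ times this number. (See Example~\ref{ex3}.)

\subsection{Plan of the paper.}
In Section~1 we recall sails and lattice sines, introduce weighted broken
lines, and prove an area inequality for them. In Section~2 we apply it to
LDP-polygons.

In Section~3 we formulate the theorem on arbitrary log del Pezzo surfaces and
prove its statement on Picard numbers. In Section~4 we prove its statement on
singularities, by placing them on one closed broken line.

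Appendix~A contains the extremal surfaces, and Appendix~B contains open
questions.

\section{Definitions and elementary properties of weighted broken lines.}

This section is about plane geometry only. We first express a lattice sine
through weights on a sail. Then we pass to closed broken lines and bound the
areas of the corresponding polygons.

Throughout the paper $\ell\ge2$ is an integer, and
$$
\kappa=\frac{(\ell+1)^2}{\ell}.
$$
We often use the following fact. If $p,p'>0$ and $1/\ell\le p/p'\le\ell$,
then
\begin{equation}\label{ratio}
\frac{(p+p')^2}{pp'}\le\kappa,
\end{equation}
with equality only for $p/p'=\ell^{\pm1}$.

\subsection{Preliminary notions.}

\subsubsection{Lattice angles and sails.}
We work with the lattice $\Z^2\subset\R^2$ with origin $O$. The {\it lattice
area} $\is(W)$ of a polygon $W$, lattice or not, is twice its Euclidean area.

Let $u,v$ be primitive lattice vectors with $\det(u,v)>0$, and let $\alpha$ be
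the angle that they span. Its {\it lattice sine} is $\isin\alpha=\det(u,v)$.
Take the convex hull of the nonzero lattice points of $\alpha$. The part of
its boundary between $u$ and $v$ is the {\it sail} of $\alpha$. Let
$v_0=u,v_1,\ldots,v_{n+1}=v$ be all the lattice points of the sail, in order.
They lie in the triangle $Ouv$ and satisfy
\begin{equation}\label{rec}
\det(v_i,v_{i+1})=1,\qquad v_{i-1}+v_{i+1}=b_iv_i
\end{equation}
with integers $b_1,\ldots,b_n\ge2$ (see~\cite{Kar} and~\cite[\S2.6]{Ful}).

\subsubsection{Unit loops.}
A {\it unit loop} is a cyclic sequence of lattice points $v_i$, called its
{\it nodes}, that satisfies $\det(v_i,v_{i+1})=1$ and goes around $O$ exactly
once. In the language of~\cite{Kar} it is a closed broken line at unit
distance from $O$ that represents the expanded angle $2\pi$, except that we
allow consecutive segments to be collinear. The relations~\eqref{rec} hold for
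a unit loop with some integers $b_i$.

Unit loops are the fans of smooth complete toric surfaces, and $-b_i$ is the
self-intersection of the boundary curve corresponding to $v_i$. We need one
classical fact (see~\cite[\S2.5]{Ful}).

\begin{theorem}\label{opposite}
A unit loop with at least four nodes contains two opposite nodes $v$ and $-v$.
A unit loop with three nodes is $GL(2,\Z)$-equivalent to $(1,0)$, $(0,1)$,
$(-1,-1)$. \qed
\end{theorem}

\subsection{Weights and lattice sines.}

\begin{proposition}\label{sine}
Let $v_0,\ldots,v_{n+1}$ be the lattice points of the sail of $\alpha$. Let
$\psi$ be the linear function with $\psi(v_0)=\psi(v_{n+1})=\ell$, and put
$a_i=\psi(v_i)$. Then $0<a_i\le\ell$, the sequence $(a_i)$ is convex, and
$$
\isin\alpha=\ell^2\sum_{i=0}^{n}\frac1{a_ia_{i+1}},\qquad
\sum_{i=1}^n(b_i-2)a_i=2\ell-a_1-a_n .
$$
\end{proposition}

\begin{proof}
The points $v_i$ lie in the triangle $Ov_0v_{n+1}$, so $0<a_i\le\ell$. The
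points $v_i/a_i$ subdivide the segment from $v_0/\ell$ to $v_{n+1}/\ell$.
Adding the lattice areas of the triangles with apex $O$ over the pieces, we
get the first formula. By~\eqref{rec} we have
$a_{i-1}-2a_i+a_{i+1}=(b_i-2)a_i\ge0$. This gives the convexity and, after
summation, the second formula.
\end{proof}

\begin{definition}
Positive integers $a_i$ attached to the nodes $v_i$ of a unit loop are called
{\it convex weights} if $a_{i-1}+a_{i+1}\ge b_ia_i$ for all $i$.\\
A convex polygon with $O$ in its interior is called {\it cointegral} if each
of its edges lies on a line $px+qy=1$ with $p,q\in\Z$. We call $(p,q)$ the
{\it normal} of the edge.
\end{definition}

\begin{proposition}\label{loop}
For convex weights on a unit loop, the closed broken line through the points
$v_i/a_i$ bounds a cointegral polygon $W$, and
$$
\is(W)=\sum_i\frac1{a_ia_{i+1}}.
$$
\end{proposition}

\begin{proof}
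The vectors $v_{i-1},v_i$ form a lattice basis, so the linear function $m$
with $m(v_{i-1})=a_{i-1}$ and $m(v_i)=a_i$ has integer coefficients. We have
$m(v_{i+1})=b_ia_i-a_{i-1}\le a_{i+1}$, which is convexity at $v_i/a_i$. The
area is the sum of the areas of the triangles with apex $O$.
\end{proof}

A vertex of a cointegral polygon is a rational point. Hence it equals $v/a$,
where $v$ is primitive and $a>0$. The number $a$ is the value on $v$ of the
normal of an adjacent edge, so it is an integer. We call it the {\it weight}
of the vertex.

\begin{lemma}\label{jump}
Let $(s,t)/a$ be a vertex of weight $a$ of a cointegral polygon. Let $m$ and
$m'$ be the normals of the edges before and after it in the counterclockwise
order. Then $m'-m=k(-t,s)$ for a positive integer $k$.
\end{lemma}

\begin{proof}
The integer vector $m'-m$ is orthogonal to the primitive vector $(s,t)$, so it
equals $k(-t,s)$ with $k\in\Z$. Moreover, $ka=\det(m,m')>0$.
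\end{proof}

\subsection{The two halves of a cointegral polygon.}
In this subsection $W$ is a cointegral polygon containing the points
$(\pm1/\ell,0)$. Then every normal $(p,q)$ satisfies $|p|\le\ell$. Let
$\lambda$ be a positive integer such that all vertices of $W$ have weight at
least $\lambda$.

The horizontal axis meets $W$ in a chord, whose length we denote by $c$. It
cuts $W$ into the upper half $W_+$ and the lower half $W_-$, of heights
$\eta_+>0$ and $\eta_->0$. We call a half {\it pointed} if it has a unique
point farthest from the axis, and {\it flat} otherwise. A reflection exchanges
the halves, so we state the lemmas for $W_+$.

\begin{lemma}\label{half}
{\bf a).} Let $W_+$ be pointed, with apex $(s,t)/a$ of weight $a$. Let $p>0$
and $-p'<0$ be the first coordinates of the normals at the apex. Then $t$
divides $p+p'$, and
$$
c\le\frac1p+\frac1{p'},\qquad \is(W_+)\le\frac{\kappa}{\lambda}.
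$$
If $\is(W_+)=\kappa/\lambda$, then $\{p,p'\}=\{1,\ell\}$, $t=\ell+1$, and
$W_+$ is a triangle with base $[-1/p',1/p]$.\\
{\bf b).} If $W_+$ is flat, then $1/\eta_+$ is an integer and
$c\eta_+\le2/\lambda$.
\end{lemma}

\begin{proof}
a). The divisibility follows from Lemma~\ref{jump}. The half $W_+$ lies in the
triangle with the same apex and base $[-1/p',1/p]$. By~\eqref{ratio}, the
lattice area of this triangle is
$$
\frac ta\Bigl(\frac1p+\frac1{p'}\Bigr)\le\frac{(p+p')^2}{\lambda pp'}
\le\frac\kappa\lambda .
$$

b). The top edge has normal $(0,1/\eta_+)$. An endpoint $(s,t)/a$ of this edge
has $t=a\eta_+\ge\lambda\eta_+$. By Lemma~\ref{jump} the normals of the two
neighboring edges have first coordinates $p\ge\lambda\eta_+$ and
$-p'\le-\lambda\eta_+$. Hence $c\le1/p+1/p'\le2/(\lambda\eta_+)$.
\end{proof}

\begin{lemma}\label{width}
There is a real number $\tau\le c/\eta_-$ such that the horizontal chord of $W$
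at any height $y$ has length at most $c+\tau y$. Consequently,
\begin{equation}\label{trap}
\is(W_+)\le2c\eta_++\tau\eta_+^2,\qquad
\is(W_-)\le2c\eta_--\tau\eta_-^2 .
\end{equation}
If $\eta_+\ge\eta_-$, then
\begin{equation}\label{cone}
\is(W)\le\frac{c(\eta_++\eta_-)^2}{\eta_-}.
\end{equation}
For $\eta_+>\eta_-$, equality in~\eqref{cone} holds only if $W$ is a triangle
with a horizontal top edge.
\end{lemma}

\begin{proof}
The length of the chord is a concave function on $[-\eta_-,\eta_+]$. Let
$c+\tau y$ be a supporting line at $y=0$. It is nonnegative at $y=-\eta_-$, so
$\tau\le c/\eta_-$. Integration gives~\eqref{trap}. Adding the two
inequalities and replacing $\tau$ by $c/\eta_-$, we get~\eqref{cone}.

If $\eta_+>\eta_-$ and equality holds, then the length is a linear function
vanishing at $-\eta_-$. By convexity both sides of $W$ are then straight.
\end{proof}

Up to the exchange of the halves, $W$ has one of the following types:\\
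{\bf I)} both halves are pointed;\\
{\bf II)} $W_+$ is flat and $\eta_+\ge\eta_-$;\\
{\bf III)} $W_+$ is flat, $W_-$ is pointed, and $\eta_+<\eta_-$.

\begin{theorem}\label{area}{\bf (The area inequality.)}
Suppose in addition that $\eta_+\ge1/\ell$ and $\eta_-\ge1/\ell$. If $W$ has
type {\bf I} or {\bf II}, then
$$
\is(W)\le\frac{2\kappa}{\lambda}.
$$
If $W$ has type {\bf III} and $\ell\ge3$, then $\is(W)<2\kappa/\lambda$.
\end{theorem}

\begin{proof}
For type {\bf I} we apply Lemma~\ref{half}a to both halves.

For type {\bf II} we have $1/\ell\le\eta_-\le\eta_+\le1$. By~\eqref{cone},
Lemma~\ref{half}b, and~\eqref{ratio},
$$
\is(W)\le c\eta_+\cdot\frac{(\eta_++\eta_-)^2}{\eta_+\eta_-}
\le\frac{2\kappa}\lambda .
$$

Let $W$ have type {\bf III} and $\ell\ge3$, so that $\kappa\ge16/3$. If
$\lambda\is(W_+)<\kappa$, it suffices to apply Lemma~\ref{half}a to $W_-$.
Otherwise~\eqref{trap} and the inequality $\lambda c\eta_+\le2$ give
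$\lambda\tau\eta_+^2\ge\kappa-4\ge4/3$. With $u=\eta_-/\eta_+$ we obtain
$$
\lambda\is(W_-)\le4u-\frac43u^2\le3 .
$$
On the other hand, $\tau\eta_+^2\le c\eta_+^2/\eta_-<c\eta_+$, so
$\lambda\is(W_+)<6$. Therefore $\lambda\is(W)<9<2\kappa$.
\end{proof}

\section{Theorem on sum of lattice sines for LDP-polygons.}

Here we treat toric log del Pezzo surfaces. The bound for the area follows from
Theorem~\ref{area}. The count of boundary points needs a closer look at the
two halves.

\subsection{Formulation of the theorem.}
An {\it LDP-polygon} is a convex lattice polygon $Q$ with primitive vertices
and with $O$ in its interior. Its {\it index} is the least common multiple of
the lattice distances from $O$ to its edges. The angles with vertex $O$ over
the edges of $Q$ form the fan of a toric log del Pezzo surface of the same
index, and every toric log del Pezzo surface arises in this way~\cite{DN,KKN}.
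The sum of the lattice sines of these angles is $\is(Q)$.

\begin{theorem}\label{ldp}{\bf On LDP-polygons of given index.}
Let $Q$ be an LDP-polygon of index $\ell\ge2$.\\
{\bf a).} We have $\is(Q)\le2(\ell+1)^2$. Equality holds if and only if $Q$ is
$GL(2,\Z)$-equivalent to the triangle $T_\ell$ with vertices $(0,-1)$,
$(\ell+1,\ell)$, $(-\ell-1,\ell)$.\\
{\bf b).} The boundary of $Q$ contains at most $4\ell+4$ lattice points. This
number is attained by $T_\ell$.\\
{\bf c).} The polygon $Q$ has at most $2\sqrt{8\ell+1}$ vertices.
\end{theorem}

The edges of $T_\ell$ have lattice lengths $2\ell+2$, $\ell+1$, $\ell+1$, and
lie at lattice distances $\ell$, $1$, $1$ from $O$. So $T_\ell$ has index
$\ell$ and attains the first two bounds.

We begin the proof with a choice of coordinates. The sails of the angles over
the edges of $Q$ form a unit loop contained in $Q$. If it had three nodes, the
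index of $Q$ would be $1$. So by Theorem~\ref{opposite} we may assume that $Q$
contains $(\pm1,0)$. Then $W=Q/\ell$ is cointegral, all its vertices have
weight $\ell$, and it satisfies the assumptions of Theorem~\ref{area} with
$\lambda=\ell$.

In the rest of this section all lengths are measured in $Q$. The edges lie on
lines $px+qy=\ell$ with integers $p,q$, where $|p|\le\ell$. We denote by $c$
the length of the chord of $Q$ on the axis, and by $t$ and $t'$ the heights of
the halves $Q_+$ and $Q_-$. These heights are positive integers. By
Lemma~\ref{half}b,
\begin{equation}\label{flat}
t\mid\ell\quad\hbox{and}\quad c\le2\ell/t\qquad\hbox{if $Q_+$ is flat.}
\end{equation}

\subsection{Proof of the first statement.}
First let $\ell=2$ and let $Q$ have type {\bf III}, so $t\in\{1,2\}$ and
$t'>t$. We claim that $\is(Q_+)<9$.

If $t=2$, then $c=2$. The top vertices have odd abscissas, so the length of the
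top edge is even. By Lemma~\ref{width} it is at most $c(1+t/t')<4$, and hence
it equals $2$. By Lemma~\ref{jump} the two neighboring edges have $|p|=2$, so
their lines pass through $(\pm1,0)$. Thus $\is(Q_+)\le8$.

If $t=1$, consider the numbers $p,p'$ of Lemma~\ref{half}a for $Q_-$. They
cannot both equal $1$. Indeed, the bottom vertex would then be $(s,-2)$ with
$s$ odd, and such a point does not lie on a line $x+qy=2$. Hence
$c\le2/p+2/p'\le3$, and~\eqref{trap} gives $\is(Q_+)\le3(2+1/2)<9$.

As $\is(Q_-)\le9$, the conclusion of Theorem~\ref{area} for type {\bf III}
holds here for $\ell=2$ as well. So for every $\ell\ge2$ we get
$$
\is(Q)=\ell^2\is(W)\le2\ell\kappa=2(\ell+1)^2,
$$
and equality is possible only for types {\bf I} and {\bf II}.

Suppose that equality holds for type {\bf II}. Then $t=\ell$, $t'=1$, $c=2$,
and $Q$ is a triangle whose sides pass through $(\pm1,0)$. An integer shear
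along the axis takes it to $T_\ell$.

Suppose that equality holds for type {\bf I}. Then both halves are triangles of
height $\ell+1$. After a reflection, their common base goes from $(-1,0)$ to
$(\ell,0)$. The point $(\ell,0)$ is not primitive, so it is interior to an
edge. After an integer shear this edge lies on the line $x+y=\ell$. The
vertices of $Q$ are now $(-1,0)$, $(-1,\ell+1)$, and $(2\ell+1,-\ell-1)$, and
the map $(x,y)\mapsto(y,x+y)$ takes $Q$ to $T_\ell$. \qed

\subsection{Proof of the second and the third statements.}
Denote by $B_+$ the number of lattice points of $\partial Q$ above the axis,
plus one half of the number of those on the axis. Define $B_-$ in the same way.

\begin{lemma}\label{bpointed}
If $Q_+$ is pointed, then $B_+\le2\ell+2$.
\end{lemma}

\begin{proof}
Counting by horizontal lines, we get $B_+\le2t$. So assume that $t>\ell+1$. In
the notation of Lemma~\ref{half}a, the number $t$ divides $p+p'\le2\ell$.
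Hence $t=p+p'$.

Let $u$ be the difference of heights of consecutive lattice points on the right
edge at the apex. The function $\varphi(z)=z+(t-z)/u$ is nondecreasing. We
claim that the right side contributes at most $\varphi(\ell-p)$ to $B_+$, if
the apex is counted with weight $1/2$.

If this edge ends at a height $z>0$, then $p+z\le\ell$ by Lemma~\ref{jump}, and
the contribution is at most $\varphi(z)$. If the edge meets the axis at a
lattice point, the contribution is $\varphi(0)$. Otherwise it meets the axis at
the non-lattice point $(\ell/p,0)$. Then $p<\ell$, and the contribution is at
most $1/2+(t-1)/u\le\varphi(1)$. This proves the claim.

With $u'$ defined in the same way for the left edge, we obtain
$$
B_+\le(\ell-p)+\frac{t-\ell+p}{u}+(\ell-p')+\frac{t-\ell+p'}{u'}.
$$
If $u,u'\ge2$, the right-hand side is at most $\ell+t/2\le2\ell$.

Otherwise we may assume that $u=1$. After an integer shear the right edge is
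vertical. Its normal is $(p,0)$, and the apex is $(h,t)$, where $h=\ell/p$ is
an integer. By Lemma~\ref{jump} the normal of the left edge is $(-p',h)$. Hence
$u'=p'/\gcd(p',h)\ge p'/h$. Since $p'\le\ell$ and $ph=\ell$, we get
$$
B_+\le\ell+p+h\Bigl(2-\frac{\ell-p}{p'}\Bigr)\le\ell+p+h+1\le2\ell+2 .
$$
\end{proof}

{\it Proof of Theorem~\ref{ldp}b.}
For type {\bf I} we apply Lemma~\ref{bpointed} twice. Let $Q$ have type
{\bf II} or {\bf III}. Denote by $k$ and $k'$ the lengths of its top and bottom
faces. Concavity of the chord length gives $kt'+k't\le c(t+t')$. Since $k'=0$
or $t\ge t'$, it follows from~\eqref{flat} that
\begin{equation}\label{kk}
k+k'\le c\Bigl(1+\frac t{t'}\Bigr)\le\frac{2\ell}t+\frac{2\ell}{t'}.
\end{equation}
We have $B_+\le2t+k$ and $B_-\le2t'+k'$. Also $z+\ell/z\le\ell+1$ for
$1\le z\le\ell$. This proves the statement when $t'\le\ell$.

Let $t'>\ell$. Then $Q_-$ is pointed, so $B_-\le2\ell+2$. The numbers $p,p'$ at
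its apex satisfy $p+p'\ge\ell+1$, and therefore
$c\le\ell/p+\ell/p'\le\ell+1$. If $t=1$, then~\eqref{kk} gives
$k\le\ell+2\le2\ell$, and $B_+\le2\ell+2$.

Suppose that $t\ge2$. Then $c\le\ell<t'$. Since $2\ell/t$ is an
integer,~\eqref{kk} gives $k\le2\ell/t+1$. If some endpoint of the chords at
the heights $0,1,\ldots,t$ is not a lattice point, then
$B_+\le2t+k-1/2\le2\ell+5/2$. Otherwise these chords have integer lengths. By
concavity each length exceeds the previous one by at most $c/t'<1$. Hence
$k\le c\le2\ell/t$, and $B_+\le2\ell+2$. In both cases the integer $B_++B_-$ is
at most $4\ell+4$. \qed

\vspace{2mm}

{\it Proof of Theorem~\ref{ldp}c.}
Go along the boundary counterclockwise. By Lemma~\ref{jump}, at a vertex of
height $z>0$ the first coordinate of the normal drops by at least $z$. So the
heights of the $n_+$ vertices above the axis add up to at most $2\ell$. Each
height occurs at most twice, hence this sum is at least $n_+(n_++2)/4$. Thus
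$n_++1\le\sqrt{8\ell+1}$. The same holds below the axis, and there are at most
two vertices on the axis. \qed

\section{Theorem on log del Pezzo surfaces of given index. Proof of its first
statement.}

From now on the surface need not be toric. Two opposite nodes of a unit loop
define a ruling of the toric surface, and in the general case we work with
rulings directly.

\subsection{Notation and standard facts.}\label{facts}
For the facts below see~\cite{Nak} and~\cite[Chapter~4]{KM}.

Let $X$ be a log del Pezzo surface of index $\ell\ge2$, and let
$\pi\colon Y\to X$ be its minimal resolution. The surface $Y$ is rational. Over
each singular point the exceptional curves form a tree of smooth rational
curves with normal crossings and with self-intersections at most $-2$. The word
{\it exceptional} always refers to $\pi$. Put $K=K_Y$ and
$$
L=-\ell\pi^*K_X=-\ell K-E .
$$
Here $E$ is an integral exceptional divisor with coefficients between $0$ and
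$\ell-1$. Over a Gorenstein point its coefficients vanish and all curves are
$(-2)$-curves. Over any other singular point there is a curve with
self-intersection at most $-3$.

The divisor $L$ is nef and big. It has degree $0$ on exceptional curves and
degree at least $1$ on all other curves, in particular on $(-1)$-curves. We put
$$
N=\rho(Y)-2=8-K^2,\qquad d=-K\cdot L .
$$
Since $L\cdot E=0$, we have $L^2=\ell d$. In particular, $d\ge1$.

A {\it ruling} is a morphism to $\PP^1$ with general fiber $F\cong\PP^1$. Since
$Y\ne\PP^2$, it has a ruling. The components of a reducible fiber are smooth
rational curves with negative self-intersection. As $K\cdot F=-2$, the
multiplicities of the $(-1)$-curves in such a fiber add up to at least $2$.

For any nonzero effective divisor $Z$ on $Y$, the equalities
$h^1(\OO_Y)=h^2(\OO_Y)=0$ and Serre duality give
\begin{equation}\label{genus}
h^0(K+Z)=h^1(\OO_Z).
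\end{equation}
If $Z$ is reduced and connected, this number is the arithmetic genus
$p_a(Z)=1+(K+Z)\cdot Z/2$.

A cyclic quotient point is analytically the toric singularity of a lattice
angle $\alpha$. Its {\it order} is the order of the local fundamental group,
and it equals $\isin\alpha$. In the notation of Proposition~\ref{sine}, the
exceptional curves over this point form a chain $C_1,\ldots,C_n$ with
$C_i^2=-b_i$. The coefficient of $C_i$ in $E$ is $\ell-a_i$. In particular, the
numbers $a_i$ are integers. We call $a_i$ the {\it weight} of $C_i$.

\subsection{Formulation of the theorem.}

\begin{theorem}\label{main}{\bf On log del Pezzo surfaces of given index.}
Let $X$ be a log del Pezzo surface of index $\ell\ge2$, and let $Y$ be its
minimal resolution.\\
{\bf a).} We have
$$
\rho(Y)\le4\ell+2 .
$$
For $\ell\ge3$ equality holds if and only if $Y$ has a ruling with the
following properties:

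{\it i$)$} there are two disjoint sections with self-intersection $-2\ell$;

{\it ii$)$} every reducible fiber is a chain with self-intersections
$-1,-2,\ldots,-2,-1$ whose two ends meet the two sections $($the
$(-2)$-curves may be absent$)$.\\
Moreover, $\rho(X)\le4\ell$ for $\ell\ge3$.\\
{\bf b).} Let $\alpha_1,\ldots,\alpha_r$ be the lattice angles of the
non-Gorenstein cyclic quotient points of $X$. Then
$$
\isin\alpha_1+\ldots+\isin\alpha_r\le2\ell(\ell+1)^2 .
$$
Each of these bounds is attained for every $\ell$ for which it is stated.
\end{theorem}

The surface in statement b) may have other quotient singularities as well. We
prove this statement in Section~4. The surfaces attaining the bounds are given
in Appendix~A.

\subsection{Two lemmas on rulings.}
Choose a ruling of $Y$ for which the positive integer $f=L\cdot F$ is the least
possible. Note that
\begin{equation}\label{f}
f=2\ell-E\cdot F\le2\ell .
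\end{equation}

\begin{lemma}\label{moments}
There are integers $\mu_1,\ldots,\mu_N$ with $1\le\mu_j\le f/2$ and an integer
$s\ge\min(2f,f+2)$ such that
$$
\sum\mu_j=s+2f-d,\qquad\sum\mu_j^2=fs-\ell d .
$$
\end{lemma}

\begin{proof}
We contract $(-1)$-curves in fibers one by one. The direct image of $L$ stays
nef and has degree $f$ on a fiber. The $(-1)$-curves of a reducible fiber have
total multiplicity at least $2$. So at each step we can contract a $(-1)$-curve
on which this direct image has degree $\mu_j\le f/2$. The number $\mu_j$ is the
degree of $L$ on the total transform of this curve in $Y$. The total transform
contains a $(-1)$-curve, so $\mu_j\ge1$.

After $N$ steps we reach a Hirzebruch surface $\FF_n$. Let $\sigma_0$ be a
section with $\sigma_0^2=-n$. Let $L_0$ be the image of $L$, and put
$g=L_0\cdot\sigma_0\ge0$ and $s=nf+2g$. Then $L_0\equiv f(\sigma_0+nF)+gF$, so
$$
L_0^2=fs,\qquad -K_{\FF_n}\cdot L_0=s+2f .
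$$
The two identities now follow from $L^2=L_0^2-\sum\mu_j^2$ and
$K\cdot L=K_{\FF_n}\cdot L_0+\sum\mu_j$.

It remains to bound $s$. If $n\ge2$, then $s\ge2f$. If $n=0$, then $\sigma_0$ is
a fiber of another ruling, so $g\ge f$ and $s\ge2f$. Let $n=1$ and suppose that
$g=0$. Since $L$ is nef and all $\mu_j$ are positive, no center of a blow-up
lies on $\sigma_0$. Then $\sigma_0$ is a $(-1)$-curve of $Y$ on which $L$ has
degree $0$, which is impossible. So $g\ge1$ and $s\ge f+2$.
\end{proof}

Let $G_0$ be the reduced union of those connected components of the exceptional
locus that meet a general fiber. Denote by $\gamma$ the number of these
components, and put $\delta=G_0\cdot F\ge\gamma$.

\begin{lemma}\label{degree}
If $f\le\ell$, then $d\le2f$. If moreover $d=2f$, then $\gamma=\delta=2$.
\end{lemma}

\begin{proof}
By~\eqref{f} we have $E\cdot F\ge\ell$. The coefficients of $E$ are less than
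$\ell$, so $\delta\ge2$. Let $G=G_0+F_1+F_2$, where $F_1$ and $F_2$ are general
fibers. This divisor is reduced and connected, and
$(K+G)\cdot G=-2\gamma-4+4\delta$. By~\eqref{genus},
$$
h^0(K+G)=2\delta-\gamma-1\ge\delta-1\ge1 .
$$
Since $L$ is nef, we get $0\le L\cdot(K+G)=2f-d$.

If $d=2f$, then every member of $|K+G|$ consists of exceptional curves. Such a
linear system cannot move. Hence $2\delta-\gamma-1=1$, and $\gamma=\delta=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}a.}
We have to show that $N\le4\ell$. We may assume that $N\ge1$. Then $f\ge2$ and
$s\ge f+2$ by Lemma~\ref{moments}.

\vspace{2mm}

{\it The case $f\ge\ell+1$.} Write $f=\ell+1+k$ with $k\ge0$. By~\eqref{f} we
have $1\le\mu_j\le\ell$, so $\mu_j(\ell+1-\mu_j)\ge\ell$. Lemma~\ref{moments}
gives
$$
\begin{aligned}
\ell N\le\sum\mu_j(\ell+1-\mu_j)&=2(\ell+1)f-ks-d\\
&\le2(\ell+1)^2+k(\ell-1-k)-1\\
&\le2(\ell+1)^2+\tfrac14(\ell-1)^2-1 .
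\end{aligned}
$$
For $\ell=2$ we get $N\le8$. For $\ell\ge3$ the last expression is less than
$4\ell^2$, so $N<4\ell$.

\vspace{2mm}

{\it The case $f\le\ell$.} Here we use $\mu_j(f-\mu_j)\ge f-1$. By
Lemmas~\ref{moments} and~\ref{degree},
\begin{equation}\label{small}
(f-1)N\le\sum\mu_j(f-\mu_j)=2f^2+(\ell-f)d\le2\ell f .
\end{equation}
Therefore $N\le2\ell f/(f-1)\le4\ell$.

\vspace{2mm}

{\it Equality.} Let $\ell\ge3$ and $N=4\ell$. We are then in the second case,
and~\eqref{small} forces $f=2$ and $d=4$. By Lemma~\ref{degree} the exceptional
curves not contained in fibers are two disjoint sections $\sigma$ and
$\sigma'$. Since $E\cdot F=2\ell-2$, both have coefficient $\ell-1$ in $E$. Put
$b=-\sigma^2$ and $b'=-\sigma'^2$. Then
$$
0=(\ell K+E)\cdot\sigma\ge\ell(b-2)-(\ell-1)b=b-2\ell,
$$
and in the same way $b'\le2\ell$. The class $Z=L-2\ell F-\sigma-\sigma'$
satisfies
$$
L\cdot Z=0,\qquad Z^2=(2\ell-b)+(2\ell-b')\ge0 .
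$$
By the Hodge index theorem $Z\equiv0$. Hence $b=b'=2\ell$ and
$L\equiv\sigma+\sigma'+2\ell F$.

It follows that every $(-1)$-curve in a fiber meets $\sigma$ or $\sigma'$. So a
fiber contains at most two such curves, and they have multiplicity one. Since
$K\cdot F=-2$, a reducible fiber contains exactly two, and its other components
are $(-2)$-curves. The fiber has degree $0$ on each of its components. Starting
from one $(-1)$-curve, we see step by step that each component has exactly one
further neighbor, of multiplicity one, until the second $(-1)$-curve is
reached. This proves {\it i$)$} and {\it ii$)$}.

Conversely, assume {\it i$)$} and {\it ii$)$}. Contract each chain from the end
that meets the second section, leaving only its last curve. The sections remain
disjoint, and their self-intersections become $-2\ell$ and $N-2\ell$. On a
Hirzebruch surface these numbers add up to zero, so $N=4\ell$.

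Finally, let $\ell\ge3$. There is always at least one exceptional curve, and we
have seen that there are at least two if $\rho(Y)=4\ell+2$. Hence
$\rho(X)\le4\ell$. \qed

\section{From singular points to a closed broken line. Proof of the second
statement of Theorem~\ref{main}.}

On a non-toric surface the sails of the singular points need not lie on a common
broken line. We show that either the sum of lattice sines is bounded by a
simple count of curves, or all the weighted chains fit into one unit loop with
convex weights. In the second case Theorem~\ref{area} applies.

We keep the notation of Subsection~\ref{facts} and put
$$
\Sigma=\frac1{\ell^2}\bigl(\isin\alpha_1+\ldots+\isin\alpha_r\bigr).
$$
Our aim is the inequality $\Sigma\le2\kappa=2\ell+4+2/\ell$.

\subsection{Proof of Theorem~\ref{main}b: three preliminary lemmas.}

\begin{lemma}\label{count}
Suppose that $\Sigma>2\kappa$. Then $\ell\ge3$, the divisor $K+L$ is nef, and
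$d\ge3$. Moreover, the chain over some cyclic point contains two adjacent curves
of weight~$1$.
\end{lemma}

\begin{proof}
There are at most $\rho(Y)-1=N+1$ exceptional curves. By
Proposition~\ref{sine}, a chain of $n$ curves contributes at most $n-1+2/\ell$
to $\Sigma$. Hence $\Sigma\le N+2/\ell$, and so $N>2\ell+4$. Since $N\le4\ell$,
we get $\ell\ge3$.

As $\rho(Y)\ge3$, every $K$-negative extremal ray of $Y$ is generated by a
$(-1)$-curve. The divisor $K+L$ is nonnegative on these curves, and on the part
of the closed cone of curves where $K\ge0$. By the cone theorem it is nef. Thus
$$
0\le(K+L)^2=8-N+(\ell-2)d .
$$
Together with $N>2\ell+4$ this gives $d\ge3$.

Suppose that no chain has two adjacent curves of weight $1$. Then a chain of $n$
curves contributes at most
$$
\frac{n-1}2+\frac2\ell\le n\max\Bigl(\frac12,\frac2\ell\Bigr).
$$
There are at most $4\ell+1$ exceptional curves. So $\Sigma\le2\ell+1/2$ for
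$\ell\ge4$, and $\Sigma\le26/3$ for $\ell=3$. Both numbers are less than
$2\kappa$, a contradiction.
\end{proof}

By an {\it anticanonical cycle} we mean a reduced anticanonical divisor with
normal crossings that consists of at least three smooth rational curves and
whose dual graph is a cycle. We use the Kawamata--Viehweg vanishing theorem in
the following form (see~\cite[\S2.5]{KM}): if $A$ is a nef and big $\Q$-divisor
on $Y$ whose fractional part has simple normal crossing support, then
$H^1(Y,K+\lceil A\rceil)=0$.

\begin{lemma}\label{cycle}
If $\Sigma>2\kappa$, then $Y$ has an anticanonical cycle that contains all
exceptional curves over the non-Gorenstein points.
\end{lemma}

\begin{proof}
Take the cyclic point given by Lemma~\ref{count}. Let $C$ and $C'$ be adjacent
curves of weight $1$ over it, and let $P$ be their common point. Denote by $E_1$
the part of $E$ over this singular point. By Proposition~\ref{sine} we have
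$\sum(b_i-2)\le2(\ell-1)$ for its chain. Hence
$$
-E_1^2=\ell K\cdot E_1=\ell\sum(\ell-a_i)(b_i-2)\le2\ell(\ell-1)^2 .
$$
Put
$$
D=\frac{E_1}{\ell-1}+\frac{E-E_1}{\ell},\qquad
A=-\ell(K+D)=L-\frac{E_1}{\ell-1}.
$$
Then $A^2\ge\ell(d-2)>0$. The divisor $A$ has degree $0$ on the components of
$E-E_1$. It is nonnegative on all other curves, because
$(\ell-1)A=\ell(K+L)+(E-E_1)$. So $A$ is nef and big.

The coefficients of $D$ lie in $[0,1]$. The curves with coefficient $1$ are the
curves of weight $1$ over the chosen point. Since the sequence of weights is
convex, they form a connected chain $B$. We have $\lfloor2D\rfloor=2B+G$, where
$G$ is a reduced exceptional divisor that has no common components with $B$. The
vanishing theorem for $2A/\ell$ gives $H^1(Y,-K-2B-G)=0$. Therefore the map
$$
H^0(Y,-K-B-G)\longrightarrow H^0\bigl(B,\OO_B(-K-B-G)\bigr)
$$
is onto. The degree of $-K-B-G$ on a component of $B$ is $2$ minus the number of
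its neighbors in $B+G$, so it is nonnegative. A line bundle with nonnegative
degrees on a chain of rational curves is generated by its sections. Hence there
is a divisor $R\in|-K-B-G|$ that does not pass through $P$. The divisor
$\Delta=B+G+R\in|-K|$ coincides with $C+C'$ near $P$.

Let us show that $\Delta$ is a cycle. Separate the two branches of its support
at $P$. Suppose that $C$ and $C'$ then lie in different connected components. We
get a decomposition $\Delta=\Delta'+\Delta''$ with $\Delta'\cdot\Delta''=1$. But
$\Delta'\cdot\Delta''=-\Delta'\cdot(K+\Delta')$ is even, a contradiction.

So we can choose a shortest path of components $Z_1=C,Z_2,\ldots,Z_m=C'$ in the
separated curve. Here $m\ge3$, since $C$ and $C'$ meet only at $P$.
Nonconsecutive members of the path are disjoint, apart from the point $P$. For
$Z=\sum Z_i$ this gives
$$
p_a(Z)=1+\sum_{i=1}^m p_a(Z_i)+\sum_{i=1}^{m-1}(Z_i\cdot Z_{i+1}-1)\ge1 .
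$$
By~\eqref{genus}, the divisor $K+Z\sim-(\Delta-Z)$ has a nonzero section. Hence
$Z=\Delta$ and $p_a(Z)=1$. Both sums in the last formula vanish, so $\Delta$ is
an anticanonical cycle.

An exceptional curve $\Gamma$ has $\Delta\cdot\Gamma=\Gamma^2+2\le0$. So either
it lies in $\Delta$, or it is a $(-2)$-curve disjoint from $\Delta$. The
exceptional locus over a non-Gorenstein point is connected and contains a curve
with self-intersection at most $-3$. Therefore it lies in $\Delta$.
\end{proof}

\begin{lemma}\label{model}
Let $\Delta$ be an anticanonical cycle on $Y$.\\
{\bf a).} There is a ruling of $Y$ for which two components $\sigma,\sigma'$ of
$\Delta$ are sections.\\
{\bf b).} If $\sigma$ and $\sigma'$ meet, blow up their common point and add the
new curve to the cycle. Then the surface has a birational morphism to a smooth
toric surface that contracts no component of the cycle and maps the cycle onto
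the toric boundary. The curves $\sigma$ and $\sigma'$ correspond to opposite
nodes of the unit loop.
\end{lemma}

\begin{proof}
We start with a remark valid for any ruling of a surface with an anticanonical
cycle $\Delta$. Let $\Gamma\not\subset\Delta$ be a component of a reducible
fiber. Then $\Gamma^2+2=\Delta\cdot\Gamma\ge0$. So $\Gamma$ is either a
$(-1)$-curve meeting $\Delta$ transversally at one smooth point, or a
$(-2)$-curve disjoint from $\Delta$. Contract curves of the first kind as long
as possible. The cycle stays anticanonical and keeps all its components. Every
fiber is connected and meets the cycle. Hence at the end every reducible fiber
is contained in the cycle. We call the result the {\it reduction} along the
ruling.

a). Take any ruling. Since $\Delta\cdot F=2$, the components of $\Delta$ not
contained in fibers are either two sections or one curve $C$ with $C\cdot F=2$.
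Consider the second case. The other components form a chain of at least two
curves in one fiber. After the reduction this chain is the only reducible fiber.
Contract $(-1)$-curves in it until two curves $\Gamma_1,\Gamma_2$ remain. We
obtain a Hirzebruch surface blown up at one point, with the anticanonical cycle
$C+\Gamma_1+\Gamma_2$.

This surface has a section $S$ with $S^2<0$. The curve $S$ is not in the cycle
and meets, say, $\Gamma_1$. From $S^2+2=-K\cdot S\ge1$ we see that $S$ is a
$(-1)$-curve disjoint from $C$ and $\Gamma_2$. Then $S+\Gamma_1$ is a fiber of
another ruling, and $C$ and $\Gamma_2$ are its sections. We pull this ruling
back to $Y$.

b). After the possible blow-up, the cycle consists of the disjoint sections
$\sigma,\sigma'$ and two nonempty chains contained in fibers. These fibers are
distinct, since $\sigma$ meets each fiber once. After the reduction the two
chains are full fibers, and all other fibers are irreducible.

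Contracting $(-1)$-curves in the two chains, we reach a Hirzebruch surface on
which the cycle consists of two disjoint sections and two fibers. This is a
toric surface with its boundary. The reduction is obtained from it by blowing up
double points of the boundary, so it is toric too. The ruling is a toric
morphism, and hence its two boundary sections correspond to opposite nodes.
\end{proof}

\subsection{Proof of Theorem~\ref{main}b: end of the proof.}
Suppose that $\Sigma>2\kappa$. Then $\ell\ge3$. Let $\Delta=\sum\Delta_i$ be the
cycle of Lemma~\ref{cycle}, with components in cyclic order. It contains the
support of $E$. Therefore
$$
L\sim\ell\Delta-E=\sum a_i\Delta_i,\qquad 1\le a_i\le\ell .
$$
The chain over a non-Gorenstein cyclic point is a part of $\Delta$, and on it
the numbers $a_i$ are the weights defined before. The components next to its
ends are not exceptional, so they have $a_i=\ell$. By Proposition~\ref{sine},
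\begin{equation}\label{total}
\Sigma\le\sum_i\frac1{a_ia_{i+1}}.
\end{equation}

Apply Lemma~\ref{model}, and let $e,e'\le\ell$ be the coefficients of $\sigma$
and $\sigma'$. If we blow up their common point, then the new curve has
coefficient $e+e'$ in the pullback of $\sum a_i\Delta_i$. The sum
in~\eqref{total} does not change, since
$$
\frac1{e(e+e')}+\frac1{(e+e')e'}=\frac1{ee'} .
$$
The direct image of this divisor on the toric surface is nef and has the same
coefficients. Its degree on the $i$-th boundary curve is
$a_{i-1}+a_{i+1}-b_ia_i$, where now the $b_i$ refer to the unit loop. So the
coefficients are convex weights on this loop. By Proposition~\ref{loop} we
obtain a cointegral polygon $W$ with $\Sigma\le\is(W)$.

Choose coordinates in which $\sigma$ and $\sigma'$ correspond to $(1,0)$ and
$(-1,0)$. The chord of $W$ on the axis is $[-1/e',1/e]$, so it contains
$(\pm1/\ell,0)$. If all weights are at most $\ell$, then both halves of $W$ have
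height at least $1/\ell$. In this case Theorem~\ref{area} with $\lambda=1$ gives
$\is(W)\le2\kappa$.

It remains to consider the case where a point was blown up and $e+e'>\ell$. The
new node is the only node in one of the open half-planes, say the lower one.
Then
$$
\eta_-=\frac1{e+e'}<\frac1\ell\le\eta_+,\qquad c=\frac{e+e'}{ee'},\qquad
\is(W_-)=\frac1{ee'}\le1 .
$$
If $W_+$ is pointed, then $\is(W)\le\kappa+1<2\kappa$ by Lemma~\ref{half}a. If
$W_+$ is flat, then $\eta_+\le1$ by Lemma~\ref{half}b. Since $e+e'\ge4$, the
inequalities~\eqref{cone} and~\eqref{ratio} give
$$
\is(W)\le\frac{(e+e')^2}{ee'}\Bigl(1+\frac1{e+e'}\Bigr)^2
\le\frac{25}{16}\,\kappa<2\kappa .
$$

In all cases $\Sigma\le\is(W)\le2\kappa$, contrary to the assumption. Hence
$\sum\isin\alpha_j\le2\kappa\ell^2=2\ell(\ell+1)^2$. \qed

\appendix

\section{Examples of extremal surfaces.}

The three examples below show that the bounds of Theorem~\ref{main} are
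attained. In each of them $\ell\ge2$ is arbitrary.

\begin{example}\label{ex1}
Take the LDP-polygon with vertices $(0,-1)$ and $(\pm2\ell,1)$. Its edges lie at
lattice distances $1$, $\ell$, $\ell$ from $O$, so its index is $\ell$. The
sails pass through the points $(0,-1)$, $(\pm1,0)$, and $(j,1)$ for
$|j|\le2\ell$. Thus the fan of the minimal resolution has $4\ell+4$ rays, and
$\rho(Y)=4\ell+2$.
\end{example}

In the next two examples we contract chains of smooth rational curves with
self-intersections at most $-2$. The result is a projective surface with cyclic
quotient points, and a divisor of degree $0$ on all contracted curves descends
to a Cartier divisor (see M.~Artin~\cite{Art}).

\begin{example}\label{ex2}
Take two disjoint sections $\sigma,\sigma'$ of a ruling of $\PP^1\times\PP^1$.
Blow up $2\ell$ points on each of them, all in distinct fibers. On the resulting
surface $Y$ we have
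$$
-\ell K-(\ell-1)(\sigma+\sigma')\sim\sigma+\sigma'+2\ell F .
$$
This divisor has square $4\ell$, degree $0$ on $\sigma$ and $\sigma'$, and
positive degree on all other curves. Contracting $\sigma$ and $\sigma'$, we get
a log del Pezzo surface $X$ of index $\ell$ with $\rho(X)=4\ell$.
\end{example}

\begin{example}\label{ex3}
Consider the toric surface of the unit loop
$$
(1,0),\ (\ell+1,1),\ (\ell,1),\ \ldots,\ (-\ell-1,1),\ (-1,0),\ (0,-1).
$$
The nodes $(\pm(\ell+1),1)$ correspond to $(-1)$-curves. Blow up a general point
on each of these two curves. The resulting surface $Y$ has Picard number
$2\ell+6$. The strict transforms of all boundary curves except the last one form
a chain with self-intersections
$$
-(\ell+1),\ \underbrace{-2,\ \ldots,\ -2}_{2\ell+3},\ -(\ell+1).
$$
Contract this chain. We get a surface $X$ with $\rho(X)=1$. The divisor $-K_X$
is represented by the image of the last boundary curve, so it is ample.

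The sequence $\ell,1,\ldots,1,\ell$ solves the equations
$a_{i-1}+a_{i+1}=b_ia_i$ for the chain. So each of its curves has coefficient
$(\ell-1)/\ell$ in $\pi^*K_X-K$, and $X$ has index $\ell$. By
Proposition~\ref{sine} the order of the singular point is
$$
\ell^2\Bigl(2\ell+4+\frac2\ell\Bigr)=2\ell(\ell+1)^2 .
$$
For $\ell=2$ this is the singularity $K_9$ of~\cite{AN}.
\end{example}

\section{Some open questions on surfaces of given index.}

We finish with three questions that the paper leaves open. First, we do not
claim that the estimate of Theorem~\ref{ldp}c is sharp.

\begin{problem}
Find the order of growth of the largest number of vertices of an LDP-polygon of
index at most $\ell$.
\end{problem}

Theorem~\ref{main}b concerns the singular points that are described by lattice
angles. The other quotient points are resolved by trees with three branches.

\begin{problem}
Find the largest order of the local fundamental group of a non-cyclic point on a
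log del Pezzo surface of index $\ell$.
\end{problem}

In the plane the area is maximized by a triangle. For simplices of higher
dimension the corresponding question is studied in~\cite{Bau}.

\begin{problem}
Consider the lattice polytopes of a given dimension and index that have
primitive vertices and contain the origin in the interior. Is the largest volume
always attained by a simplex?
\end{problem}

\end{document}
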